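\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{TI}{Theorem}
\renewcommand{\theTI}{\Alph{TI}}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand\hat{\widehat}

\begin{document}

\title{General monomial valuations of $\P^2$ and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg computed the asymptotic
maximal vanishing $\hat\mu(t)$ of a very general quasimonomial valuation of
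the plane for $1\le t\le 7+1/9$. We derive their formula from B\'ezout's
theorem and a count of monomials, without blowups, Cremona maps or
semicontinuity. The proof also shows exactly for which valuations the formula
holds: the condition is that two determinants be nonzero.

\medskip\noindent\textbf{Keywords}\enspace
monomial valuations, Seshadri constants, Fibonacci numbers, cuspidal curves

\medskip\noindent\textbf{Mathematics Subject Classification}\enspace
14C20, 13A18
\end{abstract}

\section{Introduction}

The aim of this note is to give a short and elementary proof of the formula of
M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg \cite{DHKRS}
for the function $\hat\mu(t)$, which plays the role of an inverse Seshadri
constant of $\P^2$ at a real number $t$ of points.

Given a series $\xi\in x\C[[x]]$ and a real number $t\ge1$, let $v_t$ be the
monomial valuation which gives weight $1$ to $x$ and weight $t$ to $y-\xi(x)$.
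Put
\[
\hat\mu(\xi,t)=\lim_{d\to\infty}
\frac{\max\{v_t(f)\,|\,0\ne f\in\C[x,y],\ \deg f\le d\}}{d}\ ,
\]
and write $\hat\mu(t)$ for the value at a very general $\xi$. The valuative
Nagata conjecture of \cite{DHKRS} says that $\hat\mu(t)=\sqrt t$ for $t\ge9$.
J.~Tevelev \cite{Tev} proved it for rational $t>9$, building on OpenAI's proof
of Nagata's conjecture. For small $t$ the graph of $\hat\mu$ is instead the
staircase which D.~McDuff and F.~Schlenk \cite{MS} found in symplectic geometry.
Let $F_{-1}=1,F_0=0,F_1=1,\dots$ be the Fibonacci numbers and let
$\phi=(1+\sqrt5)/2$.

\begin{TI}[\cite{DHKRS}]\label{main}
For every odd $i\ge1$,
\[
\hat\mu(t)=
\begin{cases}
\frac{F_{i-2}}{F_i}\,t&\text{if }
 t\in\left[\frac{F_i^2}{F_{i-2}^2},\frac{F_{i+2}}{F_{i-2}}\right],\\[6pt]
\frac{F_{i+2}}{F_i}&\text{if }
 t\in\left[\frac{F_{i+2}}{F_{i-2}},\frac{F_{i+2}^2}{F_i^2}\right].
\end{cases}
\]
These intervals cover $[1,\phi^4)$. Moreover $\hat\mu(t)=(1+t)/3$ for
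$t\in[\phi^4,7]$, and $\hat\mu(t)=8/3$ for $t\in[7,7+1/9]$.
\end{TI}

We prove it in the following sharper form. Call $\xi$ \emph{general} if no conic
has contact at least $6$ with the germ $y=\xi(x)$, and no cubic singular at the
origin has contact at least $9$ with it. This is a nonempty Zariski open
condition on the $7$-jet of $\xi$ (Lemma~\ref{open}).

\begin{TI}\label{sharp}
The function $t\mapsto\hat\mu(\xi,t)$ is given on all of $[1,7+1/9]$ by the
formulas of Theorem~\ref{main} if and only if $\xi$ is general.
\end{TI}

The proof in \cite{DHKRS}, also presented by J.~Ro\'e and P.~Supino \cite{RS},
rests on the cuspidal curves of S.~Yu.~Orevkov \cite{Ore}. These are built by
iterating a Cremona map of degree $8$, and one has to check that their
infinitely near singular points can be put in general position. J.~D.~Evans
\cite{Eva} uses the same curves in his work on weighted Seshadri constants.

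Closest to this note are Y.~Liu, C.~Xu and Z.~Zhuang \cite[Lemma~6.5]{LXZ} and,
for del Pezzo surfaces, J.~Peng \cite[Proposition~2.22]{Pen}. The idea of
producing Orevkov's curves by counting lattice points, and of testing them
against a nodal cubic, comes from these papers. They work in analytic
coordinates along the two branches of the node, and determine the Newton
polygons of the curves in those coordinates. Their valuations agree with general
ones for $t\le7$, but not on the last interval of Theorem~\ref{main}.

Here the local analysis is replaced by one inequality. If
$\lambda_t(f)=v_t(f)/\deg f$, then
\[
\lambda_t(f)\,\lambda_t(h)\le t\qquad\text{for coprime $f$ and $h$.}
\]
This is B\'ezout's theorem with weights. A form of it underlies
\cite[Lemma~5.1]{DHKRS}, where it is used for curves with $\lambda_t>\sqrt t$.
The point is that it also does the rest of the work, when applied to a cubic
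with $\lambda_t<\sqrt t$. It forces a component of the curve given by the
count to have an exactly known value of $\lambda_t$, and the denominator of
that value shows that the component is the whole curve. Applied to two
consecutive curves, it then gives the upper bounds. We never need the branches,
the Newton polygons or the genera of the curves, and all $t\le7+1/9$ are treated
directly for the given~$\xi$.

Section~\ref{sec:prelim} proves the inequality, section~\ref{sec:cubic}
constructs the cubic, and section~\ref{sec:supra} completes the proof. As a
by-product we recover the fact that $(-1)$-curves compute $\hat\mu$ in this
range (Corollary~\ref{minusone}). The results of \cite{DHKRS} on Mori cones and
on sporadic values beyond $7+1/9$ are not part of Theorem~\ref{main}, and we do
not reprove them. The ground field is $\C$ throughout.

\section{Preliminaries}\label{sec:prelim}

We use two classical facts about the intersection number at the origin,
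$I(f,h)=\dim_\C\C[[x,y]]/(f,h)$; see W.~Fulton \cite[3.3 and 5.3]{Ful}. First,
\[
I(f,h)\ge\mult(f)\cdot\mult(h)
\]
for nonzero power series $f,h$. (When $I(f,h)$ is finite, truncation reduces
this to the case of polynomials.) Second, $I(f,h)\le\deg f\cdot\deg h$ for
coprime polynomials, by B\'ezout's theorem.

Fix $\xi\in x\C[[x]]$ and set $w=y-\xi(x)$, so that $\C[[x,y]]=\C[[x,w]]$.

\begin{Def}
Expand a nonzero $f\in\C[x,y]$ as $f=\sum a_{jk}x^jw^k$. For $t\ge1$ put
\[
v_t(f)=\min\{j+tk\,|\,a_{jk}\ne0\}\ ,
\]
and, if $f$ is not constant, $\lambda_t(f)=v_t(f)/\deg f$. The \emph{contact}
of $f$ is $\ord_xf(x,\xi(x))$, the least $j$ with $a_{j0}\neq0$ (or $\infty$ if
there is none).
\end{Def}

Both $v_t$ and the contact are additive on products. In particular
$\lambda_t(f)$ is a weighted mean of the values of $\lambda_t$ at the
irreducible factors of $f$. The maximum in the definition of $\hat\mu$ is
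superadditive in $d$, so the limit is a supremum, and
\begin{equation}\label{sup}
\hat\mu(\xi,t)=\sup\{\lambda_t(f)\,|\,f\text{ nonconstant}\}
=\sup\{\lambda_t(h)\,|\,h\text{ irreducible}\}\ .
\end{equation}
Comparing the weights of each monomial gives
\begin{equation}\label{mono}
v_s(f)\le v_t(f)\le\frac ts\,v_s(f)\qquad\text{for }1\le s\le t\ .
\end{equation}
Hence $v_t(f)$ is continuous in $t$, and $\hat\mu(\xi,\cdot)$ satisfies the same
two inequalities.

\subsection*{B\'ezout's theorem with weights}

\begin{Lem}\label{bezout}
If $f,h\in\C[x,y]$ are nonconstant and coprime, then
$\lambda_t(f)\,\lambda_t(h)\le t$ for every $t\ge1$.
\end{Lem}

\begin{proof}
By continuity we may assume that $t=b/a$ with $a,b$ positive integers. The
substitution $x=X^a$, $w=W^b$ turns $f$ and $h$ into series in $X,W$ of
multiplicities $a\,v_t(f)$ and $a\,v_t(h)$. It multiplies their intersection
number by $ab$, because $\C[[X,W]]$ is free of rank $ab$ over $\C[[x,w]]$.
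Therefore
\[
a^2\,v_t(f)\,v_t(h)\le ab\,I(f,h)\le ab\,\deg f\cdot\deg h\ .\qedhere
\]
\end{proof}

\subsection*{General series}

Let $V$ be the space of polynomials of degree at most $3$ with no constant or
linear terms; it has dimension $7$. By definition, $\xi$ is general when
\begin{itemize}
\item[(G1)] every nonzero polynomial of degree at most $2$ has contact at most $5$;
\item[(G2)] every nonzero element of $V$ has contact at most $8$.
\end{itemize}

\begin{Lem}\label{open}
These conditions define a nonempty Zariski open set of $7$-jets.
\end{Lem}

\begin{proof}
Consider the linear map $f\mapsto f(x,\xi(x))$. Condition (G1) says that it
sends the polynomials of degree at most $2$ isomorphically to $\C[x]/(x^6)$, and
(G2) says that it sends $V$ isomorphically to $(x^2)/(x^9)$. The two
determinants are polynomials in the first seven coefficients of $\xi$. Neither
vanishes at $\xi=x^2+x^5+x^7$, since then the bases
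\[
1,\ x,\ x^2,\ xy,\ y^2,\ y-x^2
\quad\text{and}\quad
x^2,\ x^3,\ x^2y,\ xy^2,\ y^3,\ y^2-x^2y,\ xy-x^3-y^3
\]
have contacts $0,1,\dots,5$ and $2,3,\dots,8$ respectively.
\end{proof}

\section{An anticanonical curve}\label{sec:cubic}

This section treats the range $\phi^4\le t\le 7+1/9$, where a single cubic
computes $\hat\mu$. It is the curve called $D_1$ in \cite{DHKRS}.

\begin{Pro}\label{cubic}
If $\xi$ is general, there is an irreducible cubic $g$ such that
\[
v_t(g)=\min(1+t,8)\qquad\text{for all }t\ge1\ .
\]
\end{Pro}

\begin{proof}
Killing the coefficients of $x^2,\dots,x^7$ in $g(x,\xi(x))$ imposes six linear
conditions on $V$. So some nonzero $g\in V$ has contact at least $8$, and
exactly $8$ by (G2). By (G1) a conic has contact at most $5$, and a line has
contact at most $2$ (square its equation). Since $8>5+2$, the polynomial $g$ is
an irreducible cubic.

The expansion of $g$ lies in the ideal $(x^8,xw,w^2)$, and the monomial $x^8$
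occurs in it. It remains to see that $xw$ occurs. If it did not, we would have
$v_2(g)\ge4$. The tangent line $\ell=y-\xi'(0)x$ has $v_2(\ell)\ge2$, so
$\lambda_2(g)\lambda_2(\ell)\ge8/3>2$, contrary to Lemma~\ref{bezout}.
\end{proof}

\begin{Cor}\label{tail}
If $\xi$ is general and $\phi^4\le t\le7+1/9$, then
$\hat\mu(\xi,t)=\min(1+t,8)/3$.
\end{Cor}

\begin{proof}
We have $(1+t)/3\ge\sqrt t$ because $\sqrt t\ge\phi^2=(3+\sqrt5)/2$, and
$8/3\ge\sqrt t$ because $t\le64/9$. Thus $\lambda_t(g)\ge\sqrt t$. By
Lemma~\ref{bezout}, every irreducible $h$ not proportional to $g$ has
$\lambda_t(h)\le\sqrt t$. So the supremum \eqref{sup} is $\lambda_t(g)$.
\end{proof}

\section{Supraminimal curves}\label{sec:supra}

We now find the curves with $\lambda_t>\sqrt t$, called supraminimal in
\cite{DHKRS}, which account for the steps of the staircase. For odd $i\ge1$ write
$(p,d,q)=(F_{i-2},F_i,F_{i+2})$. Then
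\begin{equation}\label{fib}
p+q=3d\ ,\qquad pq=d^2+1\ .
\end{equation}
The first identity is immediate from the Fibonacci recursion. For the second,
note that $pq-d^2=3pd-p^2-d^2$ equals $1$ for $i=1$, and is unchanged when
$(p,d)$ is replaced by $(d,3d-p)$.

\begin{Pro}\label{curves}
If $\xi$ is general, then for each odd $i\ge1$ there is an irreducible
polynomial $f_i$ of degree $d$ such that
\[
v_t(f_i)\ge\min(pt,q)\qquad\text{for all }t\ge1\ .
\]
\end{Pro}

\begin{proof}
Put $\tau=q/p$. The monomials $x^jw^k$ with $j+\tau k<q$ correspond to the
lattice points of the rectangle $[0,q]\times[0,p]$ lying strictly below the
diagonal from $(q,0)$ to $(0,p)$. By central symmetry there are fewer than
\[
\frac{(p+1)(q+1)}2=\frac{(d+1)(d+2)}2
\]
of them, where the equality is \eqref{fib}. Hence some nonzero polynomial of
degree at most $d$ has $v_\tau\ge q$. One of its irreducible factors $h$, say of
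degree $e\le d$, then has $\lambda_\tau(h)\ge q/d$.

By \eqref{fib}, $(1+\tau)^2/\tau=9d^2/(d^2+1)<9$, which forces $\tau<7$. So the
cubic of Proposition~\ref{cubic} satisfies
\[
\lambda_\tau(g)=\frac{1+\tau}3=\frac dp<\frac qd\ .
\]
Thus $h$ is not proportional to $g$, and Lemma~\ref{bezout} gives
$\lambda_\tau(h)\le\tau p/d=q/d$. We conclude that $\lambda_\tau(h)=q/d$, that is,
\[
p\,v_\tau(h)=\frac{e\,pq}{d}=ed+\frac ed\ .
\]
The left side is an integer, being of the form $pj+qk$. Therefore $e=d$ and
$v_\tau(h)=q$. By \eqref{mono}, $f_i=h$ has the required property.
\end{proof}

The last step passes from the corners of the staircase to the whole graph by
monotonicity and scaling, as in \cite{MS}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{sharp}]
Let $\xi$ be general, and put $t_i=F_i^2/F_{i-2}^2$ for odd $i\ge1$. By
\eqref{fib} we have $t_i<q/p<t_{i+2}$, so the $t_i$ increase from $t_1=1$ to
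their limit $\phi^4$. In view of Corollary~\ref{tail}, we have to show that on
$[t_i,t_{i+2}]$ the function $\hat\mu(\xi,t)$ equals
\[
m_i(t):=\frac{\min(pt,q)}d=\min\left(\frac t{\sqrt{t_i}},\sqrt{t_{i+2}}\right).
\]
Proposition~\ref{curves} gives $\hat\mu(\xi,t)\ge\lambda_t(f_i)\ge m_i(t)$.

At $t=t_{i+2}$ we have $m_i(t)=m_{i+2}(t)=\sqrt t$, so both $f_i$ and $f_{i+2}$
have $\lambda_t\ge\sqrt t$. They are irreducible of different degrees, so any
irreducible $h$ is coprime to at least one of them, and Lemma~\ref{bezout} gives
$\lambda_t(h)\le\sqrt t$. Thus $\hat\mu(\xi,t)\le\sqrt t$ at $t=t_3,t_5,\dots$.
The same holds at $t_1=1$, because $v_1$ is the multiplicity at the origin. For
$t_i\le t\le t_{i+2}$, the inequalities \eqref{mono} now yield
\[
\hat\mu(\xi,t)\le
\min\left(\frac t{t_i}\,\hat\mu(\xi,t_i),\ \hat\mu(\xi,t_{i+2})\right)\le m_i(t)\ .
\]
This proves the formulas for general $\xi$. By Lemma~\ref{open} a very general
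$\xi$ is general, so Theorem~\ref{main} follows.

Conversely, if (G1) fails, then some polynomial of degree at most $2$ has
$v_6\ge6$, and $\hat\mu(\xi,6)\ge3>5/2=\hat\mu(6)$. If (G2) fails, then some
nonzero element of $V$ lies in $(x^9,xw,w^2)$, and
$\hat\mu(\xi,t)\ge(1+t)/3>8/3$ for $7<t\le7+1/9$.
\end{proof}

The geometry of the curves was not needed above, but it can be read off from
the result.

\begin{Cor}\label{minusone}
Let $\xi$ be general. For every $t\le7+1/9$, the supremum \eqref{sup} is attained
by $g$ or by one of the $f_i$. Each of these curves becomes a $(-1)$-curve after
blowing up points at and infinitely near to the origin.
\end{Cor}

\begin{proof}
The first claim has just been proved. In particular $v_t(f_i)=\min(pt,q)$ for
$t$ near $q/p$, so both $w^p$ and $x^q$ occur in $f_i$, and its Newton polygon
is the segment from $(q,0)$ to $(0,p)$. A common prime factor of $p$ and $q$
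would divide $3d$ and $d^2+1$, which is impossible since $3\nmid d^2+1$. Blowing
up according to Euclid's algorithm for the coprime pair $(p,q)$, we therefore
find multiplicities $n_j$ with $\sum n_j^2=pq$ and $\sum n_j=p+q-1$. By
\eqref{fib}, the proper transform $C$ has
\[
C^2=d^2-pq=-1\ ,\qquad K\cdot C=-3d+p+q-1=-1\ ,
\]
where $K$ is the canonical class. The cubic $g$ has multiplicities
$2,1,1,1,1,1,1$ at the first seven points of the germ $w=0$, and these give the
same two numbers. In both cases $C$ is irreducible of arithmetic genus $0$,
hence smooth and rational.
\end{proof}

\begin{Rem}
Without (G2), the proof of Proposition~\ref{cubic} still gives an irreducible
cubic with $v_t(g)=1+t$ for $t\le7$. Hence the formulas of Theorem~\ref{main}
hold on $[1,7]$ exactly when $\xi$ satisfies (G1), that is, when the origin is
neither a flex nor a sextactic point of the germ $y=\xi(x)$.
\end{Rem}

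\begin{thebibliography}{9}

\bibitem{DHKRS}
M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg,
\emph{Very general monomial valuations of $\P^2$ and a Nagata type conjecture},
Comm. Anal. Geom. \textbf{25} (2017), 125--161; arXiv:1312.5549.

\bibitem{Eva}
J.~D.~Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings},
arXiv:2605.27574.

\bibitem{Ful}
W.~Fulton, \emph{Algebraic curves}, W.~A.~Benjamin, New York, 1969.

\bibitem{LXZ}
Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing
stability thresholds and applications to K-stability},
Ann. of Math. (2) \textbf{196} (2022), 507--566; arXiv:2102.09405.

\bibitem{MS}
D.~McDuff and F.~Schlenk, \emph{The embedding capacity of 4-dimensional
symplectic ellipsoids}, Ann. of Math. (2) \textbf{175} (2012), 1191--1282.

\bibitem{Ore}
S.~Yu.~Orevkov, \emph{On rational cuspidal curves. I. Sharp estimate for degree
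via multiplicities}, Math. Ann. \textbf{324} (2002), 657--673.

\bibitem{Pen}
J.~Peng, \emph{$\mathbb{G}_m$-equivariant degenerations of del Pezzo surfaces},
arXiv:2503.06612.

\bibitem{RS}
J.~Ro\'e and P.~Supino, \emph{Nagata type statements}, arXiv:1707.00583.

\bibitem{Tev}
J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\end{thebibliography}

\end{document}
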